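\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\iv}{^{-1}}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}
\newcommand{\more}{\mathrm{more}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Var}{\mathcal{A}_p^2\mathcal{A}\cap\mathcal{Z}\mathcal{N}_2\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Complex residually finite groups from triangular matrices]{Algorithmically complex residually finite groups from triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Kharlampovich, Myasnikov and Sapir that a finitely presented residually finite group, solvable of class 3, can have an arbitrarily hard decidable word problem, and that its Dehn function and depth function can exceed any recursive function even when the word problem is in polynomial time. The groups are explicit quotients of groups of $4\times4$ triangular matrices.
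\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and previous approaches}

A finitely presented residually finite group has decidable word problem: following McKinsey \cite{McK}, one searches simultaneously for a derivation of the given word from the relators and for a finite quotient in which it survives. Kharlampovich, Myasnikov and Sapir \cite{KMS} proved that no single recursive function bounds the cost of either search, or of any other algorithm, in all such groups. Our aim is a simpler proof of their theorem. We first recall the closest constructions.

\subsubsection{Solvable groups with undecidable word problem}
The first finitely presented examples are due to Kharlampovich \cite{Kh81}. Further ones were given by Baumslag, Gildenhuys and Strebel \cite{BGS}, and undecidability in the variety $\mathcal{ZN}_2\mathcal{A}$ was proved in \cite{Kh88}. The idea of recording a computation in the center of a solvable group comes from this line of work. These examples cannot be residually finite.

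\subsubsection{Sym-universally halting Minsky machines}
The proof in \cite{KMS} adapts Kharlampovich's construction. A Turing machine is made to halt from every configuration, and is then given a history tape to control backward computations. It is converted into a one-tape machine, then into a Minsky machine, then into a semigroup. The group is given by eight families of relations, and its structure is determined by commutator calculations and an explicit model built from automorphisms. The depth function needs a second, non-deterministic, machine. See \cite{Sap} for a survey of the method and \cite{DR} for a recent use of these groups. We know of no simpler proof in the literature.

\subsubsection{Groups without a finite presentation}
There are more direct constructions of finitely generated residually finite groups with large depth functions \cite{BS}, including solvable ones of class 3 \cite{Dar}. They do not provide finite presentations.

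\subsection{The ``yes'' and ``no'' parts of the word problem}

An algorithm for the \emph{``yes'' part} of the word problem halts exactly on the words equal to $1$ in the group. An algorithm for the \emph{``no'' part} halts exactly on the other words. Its time function at $k$ is its longest halting time on words of length at most $k$.

\medskip
\noindent{\bf Theorem \ref{t:yn}.} {\em For every recursive function $f$ there is a finitely presented residually finite group, solvable of class $3$, such that, for every finite generating set, the time function of every algorithm for the ``yes'' part or the ``no'' part of the word problem exceeds $f(k)$ for all large $k$.}

\subsection{Quantification: the Dehn function and the depth function}

Fix a finite presentation of a residually finite group $G$. The \emph{area} of a word equal to $1$ in $G$ is the least number of conjugates of relators and their inverses whose product is freely equal to it. The \emph{Dehn function} $\delta_G(k)$ is the largest area of such a word of length at most $k$. The \emph{depth function} $\rho_G(k)$ \cite{BR} is the least $r$ such that any two distinct elements of length at most $k$ remain distinct in some quotient of order at most $r$.

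As usual, $\mathcal A$, $\mathcal A_p$ and $\mathcal N_c$ are the varieties of Abelian groups, Abelian groups of exponent $p$, and nilpotent groups of class at most $c$. Products of varieties consist of extensions, and $\mathcal{ZN}_c\mathcal A$ consists of the central extensions of groups in $\mathcal N_c\mathcal A$.

\medskip
\noindent{\bf Theorem \ref{t:main}.} {\em Let $f$ be a recursive function, $Z\subseteq\N$ a recursive set and $p$ a prime. There is a finitely presented residually finite group $G\in\Var$, solvable of class $3$, such that:

{\rm(a)} the word problem in $G$ and the membership problem in $Z$, with numbers written in unary, reduce to each other in polynomial time;

{\rm(b)} for a suitable finite presentation, $\delta_G(k)>f(k)$ and $\rho_G(k)>f(k)$ for all $k\ge1$.}
\medskip

The reduction to $Z$ uses $Z$ as an oracle. For $Z=\emptyset$ the word problem is in polynomial time. So this statement contains the theorems of \cite{KMS} on Dehn functions and on depth functions, each with both the hard and the easy word problem. Here one group has both functions large, and it lies in $\mathcal{ZN}_2\mathcal A$ where \cite{KMS} has $\mathcal{ZN}_c\mathcal A$ with $c\ge3$. We do not discuss the applications in \cite{KMS} to distortion and to universal theories.

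\subsection{Methods of proof}

Three things shorten the argument.

First, our machine is a linear bounded automaton with one extra command, which adds a cell and restarts it. This is the familiar padding trick. It makes all equivalence classes of configurations finite, with no history tape.

Second, we write the two halves of the tape as numbers, as in the modular machines of Aanderaa and Cohen \cite{AC}, and use them as exponents of monomials. The relations of the machine then take the form $I+J$, where $I$ is a right submodule and $J$ is a left submodule of a bimodule that is finitely generated on each side. This replaces Minsky machines, their tests for zero, and the semigroups.

Third, a quotient by $I+J$ is exactly what occurs in the corner of a group of $4\times4$ triangular matrices. The group is a bimodule version of Abels' group \cite{Ab}; see \cite{CT} for Abels' group in characteristic $p$. Its structure can be read off the matrices, and finite presentability has a short proof that does not involve the machine.

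Several other ingredients are borrowed. Lemma \ref{l:br} is the trick of Baumslag \cite{Baum} and Remeslennikov \cite{Rem}. The cubic equation (\ref{e:cubic}) is a ring-theoretic form of the operation $*$ in \cite{KMS}. Spreading commutation relations by means of two commuting Abelian subgroups also comes from the construction presented there. As in \cite{KMS}, we get finite quotients by discarding large configurations, and large depth from periodicity in finite quotients, an idea going back to Gurevich \cite{Gur}. All of these are proved below in the form needed. Beyond elementary facts we use only the Hilbert basis theorem, van Kampen's lemma, and the fact that linear bounded automata perform linear space computations.

\subsection{Structure of the paper}

Section \ref{s:mach} describes the machine, Section \ref{s:mod} turns it into a bimodule, and Section \ref{s:gr} builds the group and proves the theorems.

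\section{Turing machines}\label{s:mach}

\subsection{Linear bounded automata}

Fix a base $m\ge2$ and a finite set $Q$ of states. A \emph{configuration} is a word $\xi q\eta$, where $q\in Q$, and $\xi$ and $\eta$ are a left-infinite and a right-infinite word in the digits $0,\dots,m-1$ with finitely many non-zero digits. Read $\xi,\eta$ as numbers $[\xi],[\eta]$ in base $m$, with the least significant digits next to $q$. This identifies the set of configurations with $Q\times\N^2$. The \emph{degree} of $\xi q\eta$ is $[\xi]+[\eta]$.

A \emph{command} $uqv\to u'q'v'$, where $u,v,u',v'$ are finite words in the digits, takes each configuration $\xi uqv\eta$ to $\xi u'q'v'\eta$. A \emph{machine} is a finite set of commands, at most one of which applies to any configuration. So each configuration has a unique \emph{run}, finite or infinite. Two configurations are \emph{equivalent} if their runs meet. This is the equivalence relation generated by the steps $c\to c'$ of the machine.

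The digit $0$ serves as an end marker. Each configuration has a unique form $\xi0\,uqv\,0\eta$ with no $0$ in $uv$. We call $|uv|$ its \emph{length} and $(\xi,\eta)$ its \emph{surroundings}, and abbreviate it to $uqv$ when the surroundings are fixed. A (deterministic) \emph{linear bounded automaton} is a machine whose head reads and rewrites the two adjacent digits and moves by at most one cell, but never creates, erases or crosses a $0$. It preserves length and surroundings.

We use the following standard fact (tape compression, see \cite{HU}). Let $\phi$ be a function from words over $\{1,2,3\}$ to $\{\yes,\no,\more\}$ that is computable in linear space, and put $\phi(u)=\no$ if $u$ contains a larger digit. Then, for some $m\ge4$, there is a linear bounded automaton that takes $uq_1$ to $uq_{\phi(u)}$ for every word $u$ in non-zero digits, and has no commands applicable in the states $q_\yes,q_\no,q_\more$. It checks the digits of $u$, computes on additional tracks of the same cells, clears those tracks, and returns to the right end. Nothing is assumed about its runs from other configurations.

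\subsection{A machine with finite equivalence classes}

Fix a recursive set $Z\subseteq\N$ and a Turing machine $T$ deciding it. Let $\bar n$ be the binary expansion of $n$, written with the digits $2,3$, and let $\tau(n)$ be the running time of $T$ on $\bar n$. Put
\[
\phi(\bar n1^s)=\begin{cases}\more&\text{if }s<\tau(n),\\
\no&\text{if }s=\tau(n)\text{ and }n\notin Z,\\
\yes&\text{otherwise,}\end{cases}
\]
and $\phi(u)=\no$ for all other words. Simulating $s$ steps of $T$ computes $\phi$ in linear space. Let $M$ be the corresponding automaton together with one \emph{extra command}
\[
q_\more\,0\ \to\ 1\,q_1\,0 .
\]
A configuration is \emph{accepting} if its state is $q_\yes$. A configuration, and its equivalence class, is \emph{accepted} if its run ends at an accepting configuration. By construction, the following hold in any surroundings.

\begin{itemize}
\item[(M1)] If $s\le\tau(n)$, the run of $\bar n1^sq_1$ passes through $\bar n1^{s'}q_1$ for $s\le s'\le\tau(n)$. It ends at $\bar n1^{\tau(n)}q_\yes$ if $n\in Z$, and at $\bar n1^{\tau(n)}q_\no$ if $n\notin Z$.
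\item[(M2)] If $s>\tau(n)$, then $\bar n1^sq_1$ is accepted, whether or not $n\in Z$.
\end{itemize}

\begin{lemma}\label{l:mach}
{\rm(a)} Every equivalence class of configurations of $M$ is finite.

{\rm(b)} With an oracle for $Z$ in unary, one can decide in time polynomial in $d$ whether a configuration of degree at most $d$ is accepted, and whether two such configurations are equivalent.
\end{lemma}

\begin{proof}
Only the extra command changes the length, and it adds $1$. Suppose that a run starts at length at most $\ell$ and reaches length $\ell+2$. Its first configuration of length $\ell+1$ has the form $uq_1$. Since the extra command is used again, $\phi(u)=\more$. Hence
\begin{equation}\label{e:restart}
\text{its first configuration of length $\ell+2$ is $\bar n1^sq_1$ with $s\le\tau(n)$.}
\end{equation}

(a) By (\ref{e:restart}) and (M1), the lengths in the run of any configuration $c$ are bounded. Since length never decreases, the same bound holds for all configurations equivalent to $c$. They also have the same surroundings as $c$, so there are finitely many of them.

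(b) Configurations of degree at most $d$ have length at most $\ell=2\lceil\log_m(d+1)\rceil$. Follow the run of such a configuration $c$ until it ends, repeats a configuration, or reaches length $\ell+2$. Call this its \emph{short run}. It has $2^{O(\ell)}$ steps, which is polynomial in $d$. In the first two cases we have seen every configuration of the run. In the third case, by (\ref{e:restart}) and (M1), we have found a number $n<2^{\ell+2}$ such that $c$ is accepted if and only if $n\in Z$.

It remains to show that if two runs meet, then so do the short runs. This is clear if they share a configuration of length at most $\ell+1$. Otherwise the short runs end at configurations $\bar n1^sq_1$ and $\overline{n'}1^{s'}q_1$ as in (\ref{e:restart}), in the same surroundings. The full runs end at the same configuration, so $n=n'$ by (M1). Comparing lengths gives $s=s'$.
\end{proof}

\section{Simulation of the machine in a bimodule}\label{s:mod}

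\subsection{The construction}

Let $P=\Fp[t_1,t_2]$ and let $F$ be the free $P$-module with basis $Q$. Identify the configuration $\xi q\eta$ with the monomial $t_1^{[\xi]}t_2^{[\eta]}q$, which has the same degree. The configurations then form a basis of $F$ over $\Fp$. Let $L$ be the subspace spanned by the accepting configurations and the differences $c-c'$ for all steps $c\to c'$. For a class $C$, let $\chi_C(v)$ be the sum of the coefficients of $v\in F$ at the configurations in $C$. Then
\begin{equation}\label{e:L}
v\in L\iff\chi_C(v)=0\text{ for every class $C$ that is not accepted.}
\end{equation}

Let $\theta$ be a command $uqv\to u'q'v'$. Let $c_\theta$ be the configuration obtained by extending $uqv$ by zeros on both sides, and let $\lambda_\theta$ be the endomorphism of the ring $P$ given by $t_1\mapsto t_1^{m^{|u|}}$, $t_2\mapsto t_2^{m^{|v|}}$. Define $c'_\theta,\lambda'_\theta$ in the same way from $u'q'v'$. We have $\xi uqv\eta=\lambda_\theta(t_1^{[\xi]}t_2^{[\eta]})c_\theta$, so the steps performed by $\theta$ are exactly
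\[
\lambda_\theta(g)\,c_\theta\to\lambda'_\theta(g)\,c'_\theta,\qquad g\text{ a monomial in }t_1,t_2 .
\]
To account for acceptance, add one more index $\theta$, with $c_\theta=q_\yes$, $c'_\theta=0$ and $\lambda_\theta=\lambda'_\theta=\mathrm{id}$.

Let $V=\bigoplus_\theta(F\oplus F)$. Make it a $P$-bimodule, with the usual action on the left and with the action
\[
(v,v')\,g=(\lambda_\theta(g)v,\ \lambda'_\theta(g)v')
\]
on the right in the summand $\theta$. Let $\sigma\colon V\to F$ be the sum of all coordinates. Define
\begin{itemize}
\item $I$ to be the right submodule generated by the vectors $(c_\theta,-c'_\theta)$, one in each summand;
\item $J=\ker\sigma$, a left submodule.
\end{itemize}
The copies of the configurations form a basis of $V$ over $\Fp$; supports and degrees in $V$ refer to this basis. Let $V_d$ be spanned by the basis elements of degree at least $d$.

\begin{lemma}\label{l:V}
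{\rm(a)} $V$ is finitely generated as a left $P$-module and as a right $P$-module.

{\rm(b)} $I$ has a basis with pairwise disjoint supports, consisting of a vector $(c,-c')$ for each step $c\to c'$ and a vector $(c,0)$ for each accepting $c$. Moreover, $I+J=\sigma\iv(L)$.

{\rm(c)} If $B$ is one of $0$, $I$, $J$, $I+J$, then $\bigcap_d(B+V_d)=B$.
\end{lemma}

\begin{proof}
(a) The ring $P$ is a finitely generated module over each of its subrings $\lambda_\theta(P)$, $\lambda'_\theta(P)$.

(b) These vectors are the products of the generators of $I$ by monomials. Their supports are disjoint because each command is injective and has its own summand. It follows that $\sigma(I)=L$, whence $I+J=\sigma\iv(L)$.

(c) For a class $C$, let $V(C)$ be spanned by all copies of the configurations in $C$. Then $V=\bigoplus_CV(C)$, and $B$ is spanned by vectors each lying in a single $V(C)$. A given $v\in V$ lies in a sum $V'$ of finitely many $V(C)$, and $V'$ is finite by Lemma \ref{l:mach}(a). The coordinate projection onto $V'$ fixes $v$, maps $B$ into $B$, and kills $V_d$ for large $d$. For such $d$, $v\in B+V_d$ implies $v\in B$.
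\end{proof}

\subsection{Two lower bounds}

Let $c_{n,s}$ be the configuration $\bar n1^sq_1$ surrounded by zeros. By (M1) and (\ref{e:L}), $c_{n,0}\in L$ if and only if $n\in Z$. The two parts of the next lemma will bound the Dehn function and the depth function respectively.

\begin{lemma}\label{l:low}
{\rm(a)} If $n\in Z$, $v\in I$ and $\sigma(v)=c_{n,0}$, then $\deg v\ge\tau(n)$.

{\rm(b)} If $F'$ is a $P$-submodule of $F$ of index at most $\tau(n)$, then $c_{n,0}\in L+F'$.
\end{lemma}

\begin{proof}
(a) Let $C$ be the class of $c_{n,0}$. Its only accepting configuration is $c=\bar n1^{\tau(n)}q_\yes$. The functional $\chi_C\sigma$ is $1$ on $v$, and vanishes on all the basis vectors of $I$ from Lemma \ref{l:V}(b) except $(c,0)$. So $(c,0)$ occurs in $v$, and $\deg v\ge\deg c\ge\tau(n)$.

(b) We have $c_{n,s}=t_1^{e_s}q_1$, where $e_{s+1}=me_s+1$. Write $e\sim e'$ if $t_1^eq_1-t_1^{e'}q_1\in F'$. Since $F'$ is a submodule, $\sim$ is a congruence on the monoid $(\N,+)$, so $e\sim e'$ implies $me+1\sim me'+1$. There are $s<s'\le\tau(n)$ with $e_s\sim e_{s'}$. Hence the sequence $c_{n,s},c_{n,s+1},\dots$ is periodic modulo $F'$, and $c_{n,s}-c_{n,s''}\in F'$ for some $s''>\tau(n)$. Finally, $c_{n,0}-c_{n,s}\in L$ by (M1), and $c_{n,s''}\in L$ by (M2).
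\end{proof}

\section{Simulation of the machine in a solvable group}\label{s:gr}

We write $g^h=h\iv gh$ and $[g,h]=g\iv g^h$.

\subsection{The construction}

We first enlarge $P$ to a ring spanned by units. Let $R$ be the quotient of $P[a_1,a_2]$ by the relations
\begin{equation}\label{e:cubic}
a_i(a_i+1)(a_i+t_i)=1,\qquad i=1,2 .
\end{equation}
The elements $a_i$ and $b_i=1+a_i$ are units, and $t_i=(a_ib_i)\iv-a_i$. So the Abelian group $U=\la a_1,a_2,b_1,b_2\ra$ spans $R$ additively. The relations (\ref{e:cubic}) are monic cubics in $a_i$, so $R$ is a free $P$-module of rank $9$. By the regular representation we regard $R$ as a ring of $9\times9$ matrices over $P$, containing $P$ as the scalar matrices.

For a subspace $B\subseteq V$, let $\hat B$ be the space of $9\times9$ matrices with entries in $B$. Under matrix multiplication $\hat V$ is an $R$-bimodule, $\hat I$ is a right submodule and $\hat J$ is a left submodule. By Lemma \ref{l:V}(a), $\hat V$ is finitely generated on each side. Since $R$ is Noetherian, $\hat I$ and $\hat J$ are finitely generated too.

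Let $\tilde G$ be the group of all matrices
\[
\begin{pmatrix}1&r&w_{13}&w_{14}\\0&u&w_{23}&w_{24}\\0&0&u'&r'\\0&0&0&1\end{pmatrix},
\qquad u,u'\in U,\quad r,r'\in R,\quad w_{ij}\in\hat V .
\]
View them as block matrices with diagonal $2\times2$ blocks $h_1,h_2$ and upper right block $w$. Those with $h_1=h_2=1$ form a normal subgroup $\tilde N$, in which multiplication is addition of the blocks $w$. Let $K\le\tilde N$ be given by
\[
w_{23}=0,\qquad w_{13}\in\hat I,\qquad w_{24}\in\hat J,\qquad w_{14}\in\hat I+\hat J .
\]
Conjugation by an element of $\tilde G$ acts on $\tilde N$ by $w\mapsto h_1\iv wh_2$, and
\begin{equation}\label{e:conj}
\begin{pmatrix}1&r\\0&u\end{pmatrix}
\begin{pmatrix}w_{13}&w_{14}\\0&w_{24}\end{pmatrix}
\begin{pmatrix}u'&r'\\0&1\end{pmatrix}
=\begin{pmatrix}w_{13}u'&\ w_{13}r'+w_{14}+rw_{24}\\0&uw_{24}\end{pmatrix}.
\end{equation}
So $K$ is normal. Our group is
\[
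G(M)=\tilde G/K .
\]

Let $x_{ij}(y)$ be the identity matrix with the additional entry $y$ in position $(i,j)$. For $i<j<k$ we have
\begin{equation}\label{e:st}
[x_{ij}(y),x_{jk}(z)]=x_{ik}(yz).
\end{equation}
Put $\alpha_1=x_{12}(1)$, $\alpha_2=x_{34}(1)$, $X=x_{23}(\hat V)$, and
\[
U_1=\diag(1,U,1,1),\qquad U_2=\diag(1,1,U,1),\qquad H_i=\la U_i,\alpha_i\ra .
\]
Since $U$ spans $R$, we have $H_1=x_{12}(R)\rtimes U_1$ and $H_2=x_{34}(R)\rtimes U_2$. Thus $\tilde G=\tilde N\rtimes H$, where $H=H_1\times H_2$.

\subsection{Finite presentability}

\begin{lemma}[cf. \cite{Baum,Rem}]\label{l:br}
Let $D$ be a finitely generated Abelian group, $D_0=\la a_1,a_2,b_1,b_2\ra$ a subgroup, and $A$ a $\Z D$-module that is finitely generated over $\Z D_0$. If $b_i$ acts on $A$ as $1+a_i$ for $i=1,2$, then $A\rtimes D$ is finitely presented.
\end{lemma}

\begin{proof}
Let $E$ be a finite generating set of $A$ over $\Z D_0$. Form a group $\Gamma$ by adding to $D$ the generators $E$ and the following finitely many relations, valid in $A\rtimes D$. For $e,e'\in E$ take
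\[
e^{b_i}=e\,e^{a_i},\qquad [e^u,e']=1\quad(u=1,a_1,a_2,a_1a_2).
\]
For each $g$ in a finite symmetric generating set of $D$, take also a relation expressing $e^g$ as a word in $D_0$-conjugates of elements of $E$. These last relations make $N=\la E^{D_0}\ra$ normal in $\Gamma$.

Let $S$ be the set of $u\in\la a_1,a_2\ra$ such that $[e^u,e']=1$ in $\Gamma$ for all $e,e'\in E$. Let $u\in S$. Conjugating by $a_i$ and by $b_i$ gives
\[
[e^{ua_i},(e')^{a_i}]=1,\qquad[e^ue^{ua_i},\,e'(e')^{a_i}]=1 .
\]
Together with $[e^u,e']=1$, these show that $e^{ua_i}$ commutes with $e'$ if and only if $e^u$ commutes with $(e')^{a_i}$. Thus $ua_i\in S$ if and only if $ua_i\iv\in S$. Starting from $1,a_1,a_2,a_1a_2$ we obtain all $a_1^j$ and $a_1^ja_2$, and then all of $\la a_1,a_2\ra$.

So $N_0=\la E^{\la a_1,a_2\ra}\ra$ is Abelian. Since $N_0^{b_i}\subseteq N_0$, a high power of $b_1b_2$ conjugates any two given elements of $N$ into $N_0$. Hence $N$ is Abelian, and is a finitely generated $\Z D$-module. The kernel of the epimorphism $\Gamma\to A\rtimes D$ is a submodule of $N$, so it is finitely generated by the Hilbert basis theorem.
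\end{proof}

\begin{lemma}\label{l:fp}
The groups $\tilde G$ and $G(M)$ are finitely presented.
\end{lemma}

\begin{proof}
Put $D=U_1\times U_2$. By Lemma \ref{l:br}, the groups $H_1$, $H_2$ and $X\rtimes D$ are finitely presented. (In $H_2$ conjugation by $u$ is multiplication by $u\iv$, so there we use the inverses of $a_i,b_i$. In $X\rtimes D$ we take $D_0=U_2$.) As $\hat V$ is finitely generated on each side, there is a finite set $E\subset X$ with
\[
X=\la E^{U_1}\ra=\la E^{U_2}\ra .
\]
Let $\Gamma$ be the quotient of the amalgamated product $H*_D(X\rtimes D)$ by the following relations, for $e,e'\in E$ and $i=1,2$.
\begin{itemize}
\item[G1.] $[e,\alpha_i]$ commutes with a finite generating set of $H_i$.
\item[G2.] $[e,\alpha_i]$ commutes with $e'$.
\item[G3.] $[e,\alpha_1]$ commutes with $[e',\alpha_2]$.
\end{itemize}
The group $\Gamma$ is finitely presented. In $\tilde G$, for $x=x_{23}(y)$, we have
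\begin{equation}\label{e:pos}
[x,\alpha_1]=x_{13}(-y),\qquad[x,\alpha_2]=x_{24}(y),\qquad[[x,\alpha_1],\alpha_2]=x_{14}(-y).
\end{equation}
So G1--G3 hold in $\tilde G$, and there is an epimorphism $\Gamma\to\tilde G$ that is the identity on $H$ and on $X$. To show that it is injective we compute in $\Gamma$.

For $\{i,j\}=\{1,2\}$, let $Y_i$ be generated by the elements $[e,\alpha_i]^u=[e^u,\alpha_i]$ with $e\in E$, $u\in U_j$. Since $U_j$ commutes with $H_i$, G1 shows that $H_i$ centralizes $Y_i$. Conjugating G2 by $U_i$ shows that $[e,\alpha_i]$ centralizes $X$. Conjugating further by $U_j$ shows that $Y_i$ centralizes $X$. Now the identity $[xx',\alpha_i]=[x,\alpha_i]^{x'}[x',\alpha_i]$ implies that $x\mapsto[x,\alpha_i]$ is a homomorphism of $X$ onto $Y_i$. In particular $Y_i$ is Abelian. Conjugating G3 by $D$ shows that $Y_1$ commutes with $Y_2$. Thus $XY_1Y_2$ is Abelian.

The subgroup $XY_i$ is normalized by $U_i$ and $\alpha_i$, hence by $H_i$. Therefore $X^{h_1}$ commutes with $X^{h_2}$ for all $h_1\in H_1$, $h_2\in H_2$. Conjugating by $h_2\iv$, we see that $X^h$ commutes with $X$ for every $h\in H$. So $N=\la X^H\ra$ is an Abelian normal subgroup, and $\Gamma=NH$.

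Write $N$ additively, as a right $\Z H$-module. We have shown that $X\cdot\Z H_i=X+X(\alpha_i-1)$. Since $H_1$ and $H_2$ commute,
\[
N=X+X(\alpha_1-1)+X(\alpha_2-1)+X(\alpha_1-1)(\alpha_2-1).
\]
By (\ref{e:pos}), the four summands map injectively to the four different positions of the block $w$. So $N$ maps isomorphically onto $\tilde N$, and $\Gamma\cong\tilde G$.

Finally, by (\ref{e:conj}) and (\ref{e:st}), $K$ is the normal closure of the elements $x_{13}(y)$ and $x_{24}(z)$, where $y$ and $z$ run over finite generating sets of the modules $\hat I$ and $\hat J$.
\end{proof}

\subsection{Residually finite finitely presented groups}

\begin{theorem}\label{t:rf}
The group $G(M)$ is finitely presented, residually finite and solvable of class $3$, and it belongs to $\Var$.
\end{theorem}

\begin{proof}
It is finitely presented by Lemma \ref{l:fp}. Let $\Delta\le\tilde G$ be the subgroup of unitriangular matrices. The groups $\tilde N$ and $\Delta/\tilde N\cong R\times R$ are Abelian of exponent $p$, and $\tilde G/\Delta$ is Abelian. The subgroup $x_{14}(\hat V)$ is central, and modulo it $\Delta$ is nilpotent of class $2$. So $\tilde G$ and $G(M)$ belong to $\Var$. Since $b_1-1$ is a unit, the derived subgroup of $\tilde G$ contains $x_{23}(\hat V)$ and $x_{34}(R)$. Hence the second derived subgroup contains $x_{24}(\hat V)\not\subseteq K$, and the solvability class of $G(M)$ is exactly $3$.

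Let $P_d=(t_1,t_2)^d$. Then $V/V_d$ is a finite bimodule over the finite ring $P/P_d$. Reducing all entries modulo $P_d$ and $V_d$ defines a homomorphism $\pi_d$ from $\tilde G$ to a finite group. Suppose that $\pi_d(g)\in\pi_d(K)$ for all $d$. Then the diagonal blocks of $g$ are identity matrices, and Lemma \ref{l:V}(c), applied to the remaining entries, gives $g\in K$. So every non-trivial element of $G(M)$ survives in one of the finite groups $\pi_d(\tilde G)/\pi_d(K)$.
\end{proof}

\subsection{The word problem, the Dehn function and the depth function}

Fix a finite generating set of $\tilde G$ and a finite presentation of $G(M)$ on these generators. The upper right block of a product of $k$ generators and their inverses is a sum of $k$ terms $h_1wh_2$. Here $w$ comes from one factor, and $h_1,h_2$ are products of fewer than $k$ diagonal blocks. The maps $\lambda_\theta,\lambda'_\theta$ multiply degrees by at most a constant, so
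\begin{equation}\label{e:deg}
\text{a word of length $k$ has entries of degree $O(k)$ in $\tilde G$.}
\end{equation}

Identify $F$ with its first copy in $V$, and $v\in V$ with $\diag(v,\dots,v)\in\hat V$. This embeds $F$ in $\hat V$ as a left $P$-module. By Lemma \ref{l:V}(b), for $v\in F$ we have $x_{14}(v)\in K$ if and only if $v\in L$.

We have $c_{n,0}=t_1^eq_1$ with $e<m^{|\bar n|}$, so $e$ is polynomially bounded in $n$. The binomial formula writes $t_1^e=((a_1b_1)\iv-a_1)^e$ as an $\Fp$-linear combination of $e+1$ elements of $U$ of length $O(e)$. For $u\in U$, the matrix $x_{12}(u)$ is the conjugate of $\alpha_1$ by $\diag(1,u,1,1)$. Hence in time polynomial in $n$ we can write down a word $W_n$ representing
\[
[x_{12}(t_1^e),x_{24}(q_1)]=x_{14}(c_{n,0})
\]
in $\tilde G$. Thus \emph{$W_n=1$ in $G(M)$ if and only if $n\in Z$.}

\begin{lemma}\label{l:est}
{\rm(a)} The word problem in $G(M)$ is decidable in polynomial time with an oracle for $Z$ in unary.

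{\rm(b)} There is a constant $\kappa$ such that $\tau(n)\le\kappa\,(|W_n|+\Area(W_n))$ for all $n\in Z$.

{\rm(c)} The word $W_n$ is trivial in every quotient of $G(M)$ of order at most $\tau(n)$.
\end{lemma}

\begin{proof}
(a) Multiply out the given word in $\tilde G$. This takes polynomial time by (\ref{e:deg}), as there are only two variables. To decide whether the result is in $K$, we must test vectors of degree $O(k)$ for membership in $I$, $J$ and $I+J$, where $k$ is the length of the word. For $I$, use the basis from Lemma \ref{l:V}(b). For $J$, compute $\sigma$. For $I+J=\sigma\iv(L)$, use (\ref{e:L}) and Lemma \ref{l:mach}(b).

(b) Put $k=|W_n|+\Area(W_n)$. By van Kampen's lemma \cite[Chapter V]{LS}, $W_n$ is freely equal to a product of conjugates of relators and their inverses, with conjugating words of length $O(k)$. Indeed, remove the cells of a minimal diagram one at a time, starting from the boundary. Each removal lengthens the boundary by a bounded amount, and each conjugating word, up to a bounded piece, is read along the current boundary.

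Evaluate this product in $\tilde G$. The relators give finitely many fixed elements of $K$. By (\ref{e:conj}) and (\ref{e:deg}), the $(1,4)$ entry of each conjugate is the sum of an element of $\hat I$ of degree $O(k)$ and an element of $\hat J$. The same is then true of the $(1,4)$ entry $\diag(c_{n,0},\dots,c_{n,0})$ of the product. Hence $c_{n,0}=\sigma(v)$ for some $v\in I$ of degree $O(k)$, and Lemma \ref{l:low}(a) applies.

(c) Let $N\supseteq K$ be a normal subgroup of $\tilde G$ of index at most $\tau(n)$. The additive group of all $y\in\hat V$ with $x_{24}(y)\in N$ has index at most $\tau(n)$. By (\ref{e:conj}) it is invariant under left multiplication by $U$, hence by $R$. So its intersection $F'$ with $F$ is a $P$-submodule of index at most $\tau(n)$. For $v\in F'$ we have $x_{14}(v)=[\alpha_1,x_{24}(v)]\in N$. Thus $x_{14}(L+F')\subseteq N$, and Lemma \ref{l:low}(b) applies.
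\end{proof}

\begin{theorem}\label{t:main}
Let $f$ be a recursive function, $Z\subseteq\N$ a recursive set and $p$ a prime. There is a finitely presented residually finite group $G\in\Var$, solvable of class $3$, such that:

{\rm(a)} the word problem in $G$ and the membership problem in $Z$, with numbers written in unary, reduce to each other in polynomial time;

{\rm(b)} for a suitable finite presentation, $\delta_G(k)>f(k)$ and $\rho_G(k)>f(k)$ for all $k\ge1$.
\end{theorem}

\begin{proof}
We may assume that $f$ is non-decreasing. Apply the construction to the set
\[
Z'=\{3n\mid n\in Z\}\cup\{3n+1\mid n\in\N\},
\]
slowing down the machine $T$ deciding $Z'$ so that $\tau(n)\ge2^n(2^n+f(2^n))$. Let $G=G(M)$. Theorem \ref{t:rf} gives its algebraic properties. Lemma \ref{l:est}(a) and the map $n\mapsto W_{3n}$ give (a).

Let $k$ be large. Each of the three consecutive numbers $n$ with $2^{n-3}\le k<2^n$ satisfies $|W_n|\le k$ and $\tau(n)\ge k(k+f(k))$. One of them is in $Z'$, and for it Lemma \ref{l:est}(b) gives $\Area(W_n)>f(k)$ once $k>\kappa$. Another is not in $Z'$. For it $W_n\ne1$ in $G$, and by Lemma \ref{l:est}(c) $W_n$ is trivial in all quotients of order at most $f(k)$. This proves (b) for all $k\ge k_0$, for some $k_0$.

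To cover $k<k_0$, add two new generators, with relations equating them to the two words used for $k=k_0$. Eliminating these generators from a word does not increase its area. So the inequalities for $k\ge k_0$ persist, and now $\delta_G(1)$ and $\rho_G(1)$ exceed $f(k_0)$.
\end{proof}

The last theorem follows by a standard diagonal argument.

\begin{theorem}\label{t:yn}
For every recursive function $f$ there is a finitely presented residually finite group, solvable of class $3$, such that, for every finite generating set, the time function of every algorithm for the ``yes'' part or the ``no'' part of the word problem exceeds $f(k)$ for all large $k$.
\end{theorem}

\begin{proof}
Assume that $f$ is non-decreasing, and let $T_0,T_1,\dots$ be an effective list of all multitape Turing machines. Write each $n\ge1$ as $2^{2i+\epsilon}(2j+1)$ with $\epsilon\in\{0,1\}$. Call $n$ \emph{fast} if $T_i$ halts on $n$ within $2^j+f(2^{j+1})$ steps, and \emph{slow} otherwise. Let $Z$ be the recursive set consisting of the slow numbers with $\epsilon=0$ and the fast numbers with $\epsilon=1$. If $T_i$ halts exactly on $Z$, then all numbers with this $i$ and $\epsilon=0$ are slow and lie in $Z$. If $T_i$ halts exactly off $Z$, then all numbers with this $i$ and $\epsilon=1$ are slow and lie outside $Z$. In either case, for every $j$, the machine $T_i$ halts on a slow number $n=2^{2i+\epsilon}(2j+1)$.

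Take the group constructed for $Z$ in Theorem \ref{t:main}, and an algorithm for one of the two parts of its word problem. Let $T_i$ compute $W_{3n}$, rewrite it in the given generators, and run the algorithm on it. Then $T_i$ halts exactly on $Z$ or exactly off $Z$. Given a large $k$, choose $j$ with $2^j\le k<2^{j+1}$ and take the corresponding slow $n$. Since $n=O(j)$, preparing the word takes at most $2^j\le k$ steps. So the word has length at most $k$, and the algorithm halts on it after more than $f(2^{j+1})\ge f(k)$ steps.
\end{proof}

\end{document}
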